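\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ee}{\mathcal E_\eps}
\newcommand{\B}{\mathbf B}
\newcommand{\Hv}{\mathbf H}
\newcommand{\var}{\mathbf v}
\newcommand{\dd}{\mathbf d}
\newcommand{\ind}{\mathbf 1}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[A phase-field bending energy in every dimension]{Gamma-convergence of a phase-field bending energy in every dimension}
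\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49J45; Secondary 49Q15, 49Q20}
\keywords{$\Gamma$-convergence, relaxation, phase fields, curvature varifolds}

\begin{abstract}
We determine the $\Gamma$-limit in $L^1$ of the Bellettini--Mugnai approximation of the bending energy $\int(1+|\B|^2)$, in every dimension, with or without boundary conditions. The limit is the relaxed energy, which we represent as a minimum over curvature varifolds without crossings. The main step is to approximate every such varifold, in energy, by smooth boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Bending energies of interfaces are often minimized by means of phase fields. To identify the limit of the minimizers one needs $\Gamma$-convergence at all sets, including those with singular boundary. For the approximation considered here, Mugnai \cite{Mu} proved such a theorem in the plane. In this paper we prove it in every dimension.

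Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary. Put $W(s):=(1-s^2)^2/4$ and $c_0:=\int_{-1}^1\sqrt{2W}$. Bellettini and Mugnai \cite{BM10} introduced the functionals
\begin{gather*}
\Ee(u):=\int_\Omega\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps+\frac1\eps|Q_\eps(u)|^2\Big)dx,\\
Q_\eps(u):=\eps\nabla^2u-\frac{W'(u)}{\eps}\,\nu_u\otimes\nu_u,
\end{gather*}
for $u\in W^{2,2}(\Omega)$, extended by $+\infty$ to $L^1(\Omega)$. Here $\nu_u=\nabla u/|\nabla u|$, and $\nu_u$ is a fixed unit vector where $\nabla u=0$. Write $\ind_E:=2\chi_E-1$. The corresponding sharp energy is
\[
\F_o(\ind_E):=\int_{\Omega\cap\partial E}(1+|\B|^2)\,d\Ha^{d-1}\qquad\text{if }\Omega\cap\partial E\in C^2,
\]
where $\B$ is the second fundamental form, and $\F_o:=+\infty$ elsewhere. Its lower semicontinuous envelope in $L^1(\Omega)$ is denoted by $\overline\F_o$.

We recall what is known. The first two terms of $\Ee$ converge to $c_0$ times the perimeter \cite{MM,Mo}. For $d=2,3$ the $\Gamma$-limit of $\Ee$ at smooth sets is $c_0\F_o$. This was proved in \cite{BM10}, using the theorem of R\"oger and Sch\"atzle \cite{RS} on the functional in which $Q_\eps$ is replaced by its trace. For $d=2$, Mugnai showed that the limit of the energy measures has a unique tangent line at every point of its support \cite[Theorem 4.1]{Mu}. Combining this with the description of the relaxed elastica functional in \cite{BM07}, he obtained $\Gamma$-convergence on all of $L^1(\Omega)$ under clamped boundary conditions \cite[Corollary 4.2]{Mu}. He expected the same to hold without boundary conditions, and for $d=3$. We know of no result for $\Ee$ at general sets when $d\ge3$; see \cite{BMO} for a survey. Other diffuse energies, designed to control the curvature energy of the level sets, converge to the relaxed Willmore functional in all dimensions \cite{Be,ERR}.

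We prove that for every $d\ge2$
\begin{equation}\label{eq:intro}
\Gamma(L^1(\Omega))\text{-}\lim_{\eps\to0}\Ee=c_0\overline\F_o,\qquad
\overline\F_o(\ind_E)=\min_V\int(1+|\B|^2)\,d\mu_V .
\end{equation}
The minimum is over the integral curvature varifolds whose multiplicity is odd exactly on $\partial^*E$ and whose crossing points form an $\Ha^{d-2}$-null set. The clamped version holds as well. The theorem on tangent lines also extends: limit interfaces have a unique tangent hyperplane outside a set of dimension at most $d-3$, and this dimension is optimal.

The difficulty in \eqref{eq:intro} is that $\Ee$ controls the curvature of the level sets only with a weight, which may degenerate. The level sets therefore need not be admissible competitors for $\overline\F_o$. They do converge to a varifold of the above kind, and the task is to approximate this varifold by smooth embedded boundaries with no loss of energy. For curves this is possible by \cite{BM07}. For compactly supported $2$-varifolds of unit density a smooth approximation is given in \cite[Appendix B]{BZ}. In general, sheets may touch along irregular sets, there is no local representation by graphs, and for $d\ge4$ the multiplicity may be unbounded. Our estimates are therefore made independent of the number of sheets. There are three ingredients. A Poincar\'e inequality, valid in the absence of crossings, gives at each point scales at which the curvature controls the distance from a hyperplane. A local smoothing procedure is constructed by induction on the dimension. A covering argument then keeps the losses of successive smoothings from accumulating.

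Several tools are borrowed. The estimates for the discrepancy and the level sets come from \cite{BM10,Mu}, and the exclusion of crossings by planar slices goes back to \cite{SS}. Monotonicity formulas for functions of the tangent plane are due to Hutchinson \cite{Hu2}; see also the correction by Aiex \cite{Ai}. Opening, homogeneous extension and averaging over a parameter are adapted from the theory of Sobolev maps into manifolds \cite{BL,BPV,Bet,HL}. We do not address the functional of \cite{RS}, whose $\Gamma$-limit differs from the relaxed energy already in the plane \cite{Mu}.

Section \ref{sec:not} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:lem} contains the lemmata on varifolds. The proofs of the main results occupy Sections \ref{sec:cpt}--\ref{sec:cor}.

\section{Notation and preliminary results}\label{sec:not}

\subsection{General notation}
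We put $n:=d-1$ and write $x=(y,z)\in\R^n\times\R$. Balls $B_r(x)$ are open, and $B_r:=B_r(0)$. Smooth means $C^\infty$. The set $G$ of hyperplanes through the origin is identified with the set of projections $P=\mathrm{Id}-\nu\otimes\nu$. If $\Pi$ is an affine hyperplane, $|P-\Pi|$ refers to the parallel element of $G$. Constants $C$ depend only on $d$, unless other parameters have been fixed.

\subsection{Curvature varifolds and configurations}
Our reference for varifolds is \cite{Si}. Let $V=\var(M,\theta)$ be an integral $n$-varifold in an open set $U$, with weight $\mu=\mu_V$ and approximate tangent plane $P(x)$. Following \cite{Hu1}, we call $V$ a \emph{curvature varifold} if there is a field $\B\in L^1_{\rm loc}(\mu)$ of symmetric bilinear maps $P(x)\times P(x)\to P(x)^\perp$ such that, with $\Hv:=\tr\B$,
\begin{equation}\label{eq:H}
\int(\dv X+\Hv\cdot X)\,d\mu=0\qquad\forall X\in C^1_c(U\times G;\R^d).
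\end{equation}
Functions of $(x,P)$ are evaluated at $P=P(x)$. Their tangential derivatives $\nabla$ and $\dv$ are computed by the chain rule, as on a smooth hypersurface with tangent plane $P(x)$ and second fundamental form $\B(x)$. Thus a pointwise identity among such derivatives holds $\mu$-a.e.\ if it holds on all smooth hypersurfaces. In particular it suffices to test \eqref{eq:H} with tangent fields, $X(x,P)\in P$, and $\B$ transforms under diffeomorphisms by the classical rule. The field $\B$ is determined by $V$. We put
\[
\F(V;A):=\int_A(1+|\B|^2)\,d\mu,\qquad \F(V):=\F(V;U).
\]

\begin{definition}
The \emph{blow-up} of $V$ at $x$ is the limit, as $r\to0$, of the images of $V$ under $x'\mapsto(x'-x)/r$. We call $x$ a \emph{crossing point} if the blow-up exists and is a finite sum $\sum\var(P_i,\theta_i)$ involving at least two distinct hyperplanes. A \emph{configuration} in $U$ is a pair $\CC=(E,V)$ such that
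\begin{itemize}
\item[(i)] $V$ is a curvature varifold with $\F(V)<\infty$;
\item[(ii)] $E$ has finite perimeter in $U$, and $\partial^*E=\{\theta\text{ is odd}\}$ up to an $\Ha^n$-null set;
\item[(iii)] the set of crossing points of $V$ is $\Ha^{n-1}$-null.
\end{itemize}
\end{definition}

Apart from the finiteness of $\F$, these conditions are local. They are preserved by diffeomorphisms and by products with an interval. Hence configurations are also defined on spheres.

A point is \emph{regular} for $\CC$ if near it $E$ is a smooth set and $V=\var(\partial E,1)$, with $\partial E$ possibly empty. Other points are \emph{singular}. A \emph{$\tau$-modification} of $\CC$ in $U$ is a configuration which agrees with $\CC$ outside a compact subset of $U$, and each of whose singular points lies within distance $\tau$ of a singular point of $\CC$. We use the distance
\[
\dd(\CC,\CC'):=|E\triangle E'|+\sup\{|V(\psi)-V'(\psi)|:\ |\psi|\le1,\ \mathrm{Lip}\,\psi\le1\}.
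\]

For an affine hyperplane $\Pi$ and $s>0$ let
\begin{gather*}
e_{\Pi,s}(x,P):=|P-\Pi|^2+\min\{1,s^{-2}\dist(x,\Pi)^2\},\\
\X_{\Pi,s}(V;A):=\int_A(|\B|^2+s^{-2}e_{\Pi,s})\,d\mu,\qquad
T(x,r):=\min_{\Pi\ni x}\frac1{r^2}\int_{B_r(x)}e_{\Pi,r}\,d\mu .
\end{gather*}
Note that $r^4T(x,r)$ is nondecreasing in $r$. We omit the indices when $\Pi=\{z=0\}$ and $s=1$. On compact sets, a diffeomorphism preserving $\{z=0\}$ changes $\X$ at most by a constant factor. Indeed it preserves $\{e=0\}$, and the inhomogeneous term in the transformation rule of $\B$ vanishes there.

\subsection{Known results}
Besides standard facts from \cite{Si}, we use the following.
\begin{itemize}
\item[(K1)] Integral varifolds $V_k$ with locally bounded masses and first variations subconverge to an integral varifold $V$ \cite[6.4]{Al}. If $\sup\int|f_k|^2dV_k<\infty$, then along a subsequence $f_kV_k\rightharpoonup fV$, and $\int|f|^2dV\le\liminf\int|f_k|^2dV_k$ \cite[4.4.2]{Hu1}.
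\item[(K2)] If moreover $V_k=\var(\partial E_k,1)$ for smooth sets $E_k\to E$, then $(E,V)$ satisfies (ii). This is White's theorem on mod $2$ chains \cite[Theorem 1.1]{Wh}.
\item[(K3)] A compactly supported integral $n$-varifold satisfies $\mu(\R^d)\le C\mu(\R^d)^{1/n}\|\delta V\|(\R^d)$ \cite[7.1]{Al}.
\item[(K4)] A $W^{1,2}$ map from an interval to the unordered $N$-tuples of points of $\R^2$ has a selection by $N$ maps of class $W^{1,2}$ \cite[Proposition 1.2]{DS}.
\item[(K5)] If $E$ has finite perimeter, almost every slice $E_t$ by parallel hyperplanes has finite perimeter, and $\partial^*(E_t)=(\partial^*E)_t$ up to an $\Ha^{n-1}$-null set \cite[Theorem 18.11]{Ma}.
\end{itemize}
Let $0\le g\in C^1_c(U\times G)$. By \eqref{eq:H}, for a.e.\ $s>0$ the restriction of $V$ to $\{g>s\}$ has total first variation at most $\int_{\{g>s\}}|\Hv|\,d\mu-\frac d{ds}\int_{\{g>s\}}|\nabla g|\,d\mu$. Applying (K3) and integrating in $s$ gives
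\begin{equation}\label{eq:sob}
\int g\,d\mu\le C\mu(\{g>0\})^{1/n}\int(|\nabla g|+|\Hv|g)\,d\mu .
\end{equation}

\section{Main results}\label{sec:main}

The first result describes the limits of phase fields with bounded energy.

\begin{theorem}\label{thm:cpt}
Let $d\ge2$, $\eps\to0$ and $\sup_\eps\Ee(u_\eps)<\infty$. There are a subsequence and a configuration $(E,V)$ in $\Omega$ such that $u_\eps\to\ind_E$ in $L^1(\Omega)$ and
\[
\Big(\frac\eps2|\nabla u_\eps|^2+\frac{W(u_\eps)}\eps\Big)\mathcal L^d\rightharpoonup c_0\mu_V,\qquad
c_0\F(V)\le\liminf_{\eps\to0}\Ee(u_\eps).
\]
Outside a set of Hausdorff dimension at most $d-3$, which is empty if $d=2$, the blow-up of $V$ exists and is a nonnegative integer multiple of a single hyperplane.
\end{theorem}

The second result approximates an arbitrary configuration in energy.

\begin{theorem}\label{thm:app}
Let $d\ge2$ and let $(E,V)$ be a configuration in $\Omega$. There are sets $E_k$, smooth in a neighbourhood of $\overline\Omega$, such that $\chi_{E_k}\to\chi_E$ in $L^1(\Omega)$, $\var(\partial E_k,1)\to V$ in $\Omega$, and
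\[
\lim_{k\to\infty}\int_{\overline\Omega\cap\partial E_k}(1+|\B|^2)\,d\Ha^{d-1}=\F(V).
\]
If $(E,V)$ is a configuration in $\R^d$ with $E\subset\Omega$ and $\spt\mu_V\subset\overline\Omega$, the same holds with $E_k\subset\subset\Omega$ and with convergence in $\R^d$.
\end{theorem}

Together they give the full $\Gamma$-limit. Let $\Ee^c$ be the restriction of $\Ee$ to $\{u:u+1\in W^{2,2}_0(\Omega)\}$, and let $\F_c$ be the restriction of $\F_o$ to sets $E\subset\subset\Omega$. Both are extended by $+\infty$.

\begin{corollary}\label{cor:gamma}
For every $d\ge2$,
\[
\Gamma(L^1(\Omega))\text{-}\lim_{\eps\to0}\Ee=c_0\overline\F_o,\qquad
\Gamma(L^1(\Omega))\text{-}\lim_{\eps\to0}\Ee^c=c_0\overline\F_c .
\]
Moreover, with $\min\emptyset=+\infty$,
\begin{align*}
\overline\F_o(\ind_E)&=\min\{\F(V):\ (E,V)\text{ is a configuration in }\Omega\},\\
\overline\F_c(\ind_E)&=\min\{\F(V):\ (E,V)\text{ is a configuration in }\R^d,\ \spt\mu_V\subset\overline\Omega\}.
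\end{align*}
\end{corollary}

\begin{remark}
For $d=2$, the convergence of $\Ee^c$ corresponds to \cite[Corollary 4.2]{Mu}, and that of $\Ee$ is the extension proposed in \cite[Remark 4.4]{Mu}.
\end{remark}

\begin{remark}
By Section \ref{sec:cor}, every configuration occurs as a limit in Theorem \ref{thm:cpt}. Hence the dimension $d-3$ cannot be lowered. Indeed, near $0\in\R^3$ the Lipschitz graph $z=y_1\sin\log\log(1/|y|)$ is of class $W^{2,2}$ and has no blow-up at $0$, and one can take its product with $\R^{d-3}$.
\end{remark}

\section{Preliminary Lemmata}\label{sec:lem}

In this section $V$ is a curvature varifold with $\F(V)<\infty$.

\subsection{Blow-ups}
Take the point under consideration as the origin. Put $w:=|x\cdot\nu|$, $\phi_r:=(1-|x|^2/r^2)_+$ and
\[
b(r):=\int_{B_r}|\B|^2d\mu,\qquad h(r):=\frac1{r^4}\int\phi_r^2w^2\,d\mu,\qquad J_f(r):=\frac1{r^n}\int\phi_r^2f\,d\mu ,
\]
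where $f=f(x,P)\ge0$ is of class $C^1$. Testing \eqref{eq:H} with $\phi_r^2fx$ gives
\begin{equation}\label{eq:mon}
rJ_f'(r)=\frac1{r^n}\int\Big[4\phi_rf\frac{w^2}{r^2}+\phi_r^2\,(x\cdot\nabla f+f\,\Hv\cdot x)\Big]d\mu .
\end{equation}
Since $|\Hv\cdot x|\le C|\B|w$, we obtain, using Young's inequality when $f=1$,
\begin{gather}
J_f'(r)\ge-\frac C{r^n}\int_{B_r}(|\nabla f|+f|\B|)\,d\mu,\label{eq:monf}\\
J_1(\rho)+\int_\rho^{r_0}r^{1-n}h\,dr\le J_1(r_0)+C\int_\rho^{r_0}r^{1-n}b\,dr.\label{eq:mon1}
\end{gather}
As $r^4h$ is nondecreasing, it follows that
\begin{equation}\label{eq:small}
\int_0^{r_0}r^{1-n}b\,dr<\infty\quad\Longrightarrow\quad\mu(B_r)=O(r^n),\quad h(r)=o(r^{n-2}).
\end{equation}

We call the point \emph{tame} if $b(r)=O(r^{n-2+\alpha})$ for some $\alpha>0$. Any finite measure $\lambda$ satisfies $\lambda(B_r(x))=O(r^s)$ for $\Ha^s$-a.e.\ $x$. So the points that are not tame form a set of dimension at most $n-2$, which is empty if $n=1$.

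\begin{lemma}\label{lem:tame}
At a tame point the blow-up exists and is a finite, possibly empty, sum of hyperplanes with integer multiplicities.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, $r^{-n}\int_{B_r}|\B|\,d\mu=O(r^{\alpha/2-1})$. By \eqref{eq:monf}, $J_f(0+)$ exists for every $f=f(P)$. Any subsequential limit of the rescalings is integral, satisfies \eqref{eq:H} with $\B=0$, and has $w=0$ a.e. For each Borel set $S\subset G$, its restriction to $\{P\in S\}$ is therefore a stationary integral cone. Such a cone is zero or has density at least one at the origin. So $P$ takes finitely many values, and by the constancy theorem the limit is $\sum\var(P_i,\theta_i)$. This sum is determined by the numbers $J_f(0+)$.
\end{proof}

\subsection{Slices}
Write $\R^d=\R^k\times\R^{d-k}$. Let $\nu^\parallel$ be the projection of $\nu$ on $\R^k$, and $\sigma:=|\nu^\parallel|$. For $t\in\R^{d-k}$ let $\mu_t$ be $\theta\Ha^{k-1}$ restricted to $M\cap\{\sigma>0\}\cap(\R^k\times\{t\})$. The coarea formula gives $\int\mu_t\,dt=\sigma\mu$. If $\mathbf e_j$ is the direction of $t_j$, the field $Y_j:=\mathbf e_j-(\nu\cdot\mathbf e_j)\nu^\parallel/\sigma^2$ is tangent. Testing \eqref{eq:H} with $\zeta(t)\sigma\psi Y_j$ gives, in the sense of distributions,
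\begin{equation}\label{eq:der}
\partial_{t_j}\int\psi\,d\mu_t=\int\sigma^{-1}\dv(\sigma\psi Y_j)\,d\mu_t\qquad\forall\psi\in C^1_c(U\times\{\sigma>0\}).
\end{equation}
For slices by vertical lines we describe $P$ by its slope $p\in\R^n$, and write $\langle\psi\rangle(y)$ for the sum of $\theta\psi$ over the points of $M$ above $y$. In this case $\dv(\sigma Y_j)=0$, and \eqref{eq:der} reads
\begin{equation}\label{eq:fib}
\partial_{y_j}\langle\psi\rangle=\langle\partial_{y_j}\psi+p_j\partial_z\psi+\partial_jp\cdot\nabla_p\psi\rangle,\qquad|\partial_jp|\le(1+|p|^2)^{3/2}|\B|.
\end{equation}

The next lemma is essentially known \cite{Hu2,BM07,Ai}. We include a short proof.

\begin{lemma}\label{lem:curves}
Let $(E,V)$ be a configuration in the plane. Near each point of $\spt\mu$, and after a rotation, $V$ is the sum of the graphs of $W^{2,2}$ functions $f_1\le\dots\le f_N$.
\end{lemma}

\begin{proof}
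Every point is tame and none is a crossing point. For $f=f(P)$, \eqref{eq:monf} gives $J_f(0+)\le J_f(r)+C_f\sqrt r$, locally uniformly in the centre. So $J_f(0+)$ is upper semicontinuous in the centre. With $f=1$ we get a nonzero blow-up and a locally uniform bound $\mu(B_r(x))\ge cr$ on $\spt\mu$. With $f=|P-P(x_0)|^2$ we see that the tangent line is continuous on $\spt\mu$.

Hence, in a small rectangle around $x_0$, the slope is bounded and $\spt\mu$ avoids the top and the bottom. By \eqref{eq:fib}, $N:=\langle1\rangle$ is constant and $|\langle\psi\rangle'|\le C\,\mathrm{Lip}(\psi)\langle1+|\B|\rangle$ for $\psi=\psi(z,p)$. The $N$-tuple of pairs $(z,p)$ above $y$ is thus a $W^{1,2}$ function of $y$, and (K4) gives a selection $(f_i,p_i)$. The graph of $f_i$ lies in $M$ over a.e.\ $y$, so $f_i'=p_i$. The graphs are tangent wherever they meet. They therefore remain $W^{2,2}$ when rearranged in increasing order.
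\end{proof}

By uniqueness, $\B$ is a.e.\ the curvature of these graphs. Continued according to their order, the graphs form $W^{2,2}$ curves, which we call \emph{sheets}.

\begin{lemma}\label{lem:slice}
Let $(E,V)$ be a configuration, $k\ge2$, and $\int\sigma^{-1}(1+|\B|^2)\,d\mu<\infty$. For a.e.\ $t$, the slice $E_t$ and the varifold $V_t$ with weight $\mu_t$ form a configuration, and $|\B_{V_t}|\le|\B|/\sigma$.
\end{lemma}

\begin{proof}
The factors $\sigma$ multiply under repeated slicing, so we may assume $k=n$. Condition (ii) follows from (K5).

If $X$ is tangent to the slices, then $\dv(\sigma X)=\sigma\dv_{V_t}X$. Hence, for a.e.\ $t$, we have $\int\dv_{V_t}X\,d\mu_t=0$ for all such $X\in C^1_c(U\times\{\sigma>0\})$. Let $\chi_\delta(P)$ vanish for $\sigma\le\delta$ and equal $1$ for $\sigma\ge2\delta$, with $|\nabla\chi_\delta|\le C|\B|/\sigma$. Multiplying by $\chi_\delta$ and letting $\delta\to0$ gives \eqref{eq:H} for $V_t$, with the classical second fundamental form of a slice. Since $\int\sigma^{-2}|\B|^2d\mu_t<\infty$ for a.e.\ $t$, (i) holds.

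Let $Z$ be the set of points which are crossing points of $V$ or are not tame for $V$. It is $\Ha^{n-1}$-null, so almost all its slices are $\Ha^{n-2}$-null. Thus, for a.e.\ $t$, $\Ha^{n-2}$-a.e.\ point $x$ of the slice satisfies
\[
x\notin Z,\qquad\int_{B_r(x)}\sigma^{-2}|\B|^2d\mu_t=O(r^{n-2}).
\]
Such a point is tame for $V_t$, and $r^{1-n}\int_{B_r(x)}\sigma^{-1}|\B|\,d\mu_t=O(r^{-1/2})$. By the previous paragraph, \eqref{eq:monf} holds on the slice with $f=1-\chi_\delta$. Dominated convergence then gives
\[
\lim_{\delta\to0}\limsup_{r\to0}\,r^{1-n}\mu_t(B_r(x)\cap\{\sigma\le\delta\})=0 .
\]
On the other hand, \eqref{eq:der} applied to $f(P)$ times a cut-off function gives
\[
\int_{B_r(x)}f\,d\mu_t\le C_f\int_{B_{2r}(x)\cap\{P\in\spt f\}}(r^{-1}+|\B|)\,d\mu,\qquad0\le f\in C^1_c(\{\sigma>0\}).
\]
Countably many test functions suffice here, so the exceptional set of $t$ can be chosen independent of $x$. The blow-up of $V$ at $x$ is a multiple of one hyperplane $\Pi$. If $f$ vanishes near $\Pi$, the right-hand side is $o(r^{n-1})$. So the blow-up of $V_t$ at $x$ involves no hyperplane other than $\Pi\cap\R^n$, and (iii) holds.
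\end{proof}

\subsection{Flatness}
The following Poincar\'e inequality fails for two crossing hyperplanes. Its constant does not depend on the mass.

\begin{lemma}\label{lem:poin}
Every configuration in $B_{60nr}$ satisfies $T(0,r)\le C\,(b+h)(60nr)$.
\end{lemma}

\begin{proof}
Let $r=1$ and $\mathcal Y:=\int_{B_{30n}}(w^2+|\B|^2)\,d\mu$. In $B_1$ we have $\dist(x,\Pi)\le w+|P-\Pi|$ for $\Pi\in G$. It is therefore enough to prove
\begin{equation}\label{eq:double}
\int_{B_1}\int_{B_1}|P(x)-P(x')|^2\,d\mu\,d\mu\le C\mu(B_1)\,\mathcal Y .
\end{equation}
Given orthonormal coordinates $(y,z)$, let $\sigma_i$ be the length of the projection of $\nu$ on the $(y_i,z)$-plane, and put $\mathcal Y':=\int_{B_{30n}}(w^2+|\B|^2\sum_i\sigma_i^{-1})\,d\mu$. The average of $\sigma_i^{-1}$ over all frames is finite. So the average of $\mathcal Y'$ is at most $C\mathcal Y$, and for almost every frame Lemma \ref{lem:slice} applies to these planes. Any two hyperplanes both have slope at most $2$ for a set of frames whose measure is bounded below. Hence \eqref{eq:double} follows by averaging, once we find for almost every frame a vector $p_0$ with
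\begin{equation}\label{eq:frame}
\int_{B_1\cap\{|p|\le2\}}|p-p_0|^2d\mu\le C\mathcal Y' .
\end{equation}

Put $q:=z-p\cdot y$, so that $|q|=w\sqrt{1+|p|^2}$. Let $\chi(p,q)\ge0$ be smooth, supported in $\{|p|<3,\ |q|<4\}$ and equal to $1$ on $\{|p|\le2,\ |q|\le3\}$. On $D:=\{|y|<1\}$ put $a:=\langle\chi^2\rangle$ and $\bar p:=\langle\chi^2p\rangle/a$, with $\bar p:=0$ where $a=0$. By \eqref{eq:fib},
\[
|\nabla a|+|\nabla(a\bar p)|\le C\langle\chi|\B|\rangle\le C\sqrt a\,\langle\chi_{\{\chi>0\}}|\B|^2\rangle^{1/2}.
\]
So $v:=\sqrt a\,(1,\bar p)$, the limit of $(a,a\bar p)/\sqrt{a+\delta}$ as $\delta\to0$, satisfies $\int_D|\nabla v|^2\le C\mathcal Y'$. Its mean has the form $\alpha(1,p_0)$ with $|p_0|\le3$. The usual Poincar\'e inequality gives
\begin{equation}\label{eq:mean}
\int_Da\,|\bar p-p_0|^2dy\le C\mathcal Y' .
\end{equation}

It remains to compare different points above the same $y$. For a.e.\ $y\in D$, let $V^i_y$ be the slice of $V$, in $B_{30n}$, by the $(y_i,z)$-plane through $(y,0)$. Let $x$ be a point above $y$ with $\chi>0$. Choose a sheet of $V^i_y$ through $x$; its slope at $x$ is $p_i$. Follow it in both directions for as long as it is a graph of slope at most $4$ over part of $[y_i-4n,y_i+4n]$. Let $\kappa_i(x)$ be the total absolute curvature of this arc. The arcs stay in $B_{30n}$ and have bounded length, and different points $x$ give disjoint parts of the sheets. Thus
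\[
\langle\chi^2\kappa_i^2\rangle(y)\le C\int|\B_{V^i_y}|^2\,d\mu_{V^i_y},
\]
provided we choose, among the $\theta(x)$ sheets through $x$, one with the least $\kappa_i$.

We claim that two such points $x,x'$ satisfy
\[
|p_i-p_i'|\le\frac{|z-z'|}{4n}+C(\kappa_i(x)+\kappa_i(x')).
\]
If one arc does not extend over the whole interval, its slope reaches $4$, so its curvature is bounded below and the claim is trivial. If the arcs meet, they are tangent there and the claim follows. Otherwise one lies above the other on the whole interval, and we compare their heights at the two ends.

Now $|z-z'|\le|p-p'|+|q|+|q'|$. Summing over $i$ and absorbing, we get $|p-p'|\le C(K(x)+K(x'))$ with $K:=|q|+\sum_i\kappa_i$. Choosing $x'$ with the least $K$ gives $\langle\chi^2|p-\bar p|^2\rangle\le C\langle\chi^2K^2\rangle$. By Lemma \ref{lem:slice},
\[
\int_D\langle\chi^2|p-\bar p|^2\rangle\,dy\le C\mathcal Y' .
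\]
Together with \eqref{eq:mean}, this proves \eqref{eq:frame}.
\end{proof}

The next lemma holds at every point, including points of infinite density.

\begin{lemma}\label{lem:scale}
Let $(E,V)$ be a configuration in $U$, let $\gamma>0$, and put $\lambda:=|\B|^2\mu+\gamma\mathcal L^d$. For every $x\in U$ and $t\ge1$ there are arbitrarily small $r>0$ with
\[
T(x,tr)+\lambda(B_{tr}(x))\le Ct^{n+2}\lambda(B_r(x)),\qquad C=C(d).
\]
\end{lemma}

\begin{proof}
Let $x=0$ and $\lambda(r):=\lambda(B_r)$. By Lemma \ref{lem:poin} we may replace $T$ by $h$. We shall find $r_0>0$ and weights $\omega_\rho\ge0$ with $\omega_\rho(r/t)\le t^{n+2}\omega_\rho(r)$ for $t\ge1$, such that for each $r_1<r_0$ and all small $\rho$
\begin{equation}\label{eq:weight}
0<\int_0^{r_0}(h+\lambda)\,\omega_\rho\frac{dr}r\le C\int_0^{r_1}\lambda\,\omega_\rho\frac{dr}r<\infty .
\end{equation}
For $r_1<r_0/t$, a change of variables then gives
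\[
\int_0^{r_1}(h+\lambda)(tr)\,\omega_\rho(r)\frac{dr}r\le Ct^{n+2}\int_0^{r_1}\lambda\,\omega_\rho\frac{dr}r,
\]
and the lemma follows.

If $\int_0r^{1-n}\lambda\,dr=\infty$, let $\omega_\rho:=r^{2-n}$ for $r>\rho$ and $\omega_\rho:=0$ otherwise. Then \eqref{eq:weight} follows from \eqref{eq:mon1}.

Suppose that the integral converges. By \eqref{eq:small}, $I:=J_{w^2}=r^{4-n}h$ is $o(r^2)$. Since $|\nabla w^2|\le2w|x||\B|$, \eqref{eq:mon} gives
\[
rI'(r)\le Cr^{-n}\int_{B_r}(r^{-2}w^4+r^2|\B|w)\,d\mu .
\]
For $\delta>0$ we have $r^{-2}w^4\le4\delta^2w^2+4(w-\delta r)_+^2$ in $B_r$. Moreover $\mu(B_{2r}\cap\{w>\delta r\})=o(r^n)$ by \eqref{eq:small}. Applying \eqref{eq:sob} to $(w-\delta r)_+^2$ times a cut-off function, we get
\[
\int_{B_r}(w-\delta r)_+^2\,d\mu\le o(1)\int_{B_{2r}}(w^2+r^2|\B|w)\,d\mu .
\]
We fix $\delta=\delta(d)$ small and use Young's inequality. For some $r_0>0$,
\[
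rI'(r)\le4^{-7}I(4r)+Cr^{4-n}b(2r)\qquad\text{for }r<r_0 .
\]
Let $\psi:=\min\{\rho/r,(\rho/r)^6\}$ and $\omega_\rho:=r^{4-n}\psi$. Then $\psi\le-r\psi'$ and $\psi(r/t)\le t^6\psi(r)$. Integrating by parts,
\[
\int_0^{r_0}I\psi\frac{dr}r\le\int_0^{r_0}I'\psi\,dr\le\frac14\int_0^{r_0}I\psi\frac{dr}r+C\int_0^{r_0}b\,\omega_\rho\frac{dr}r+O(\rho^6).
\]
Here $I\psi=h\,\omega_\rho$. Integrals over $(r_1,r_0)$ are $O(\rho^6)$, whereas $\int_0^\rho\lambda\,\omega_\rho\,dr/r\ge c\gamma\rho^5$. This proves \eqref{eq:weight}.
\end{proof}

\subsection{Modifications in a ball}

\begin{lemma}\label{lem:mass}
If two configurations agree outside a compact subset of $B_2$, then
\[
|\mu'(B_2)-\mu(B_2)|\le C\X(V;B_2)+C\X(V';B_2),\qquad|E\triangle E'|\le C(\mu+\mu')(B_2).
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:H} for both varifolds with a field equal to $x$ near that compact set. Subtracting gives $n(\mu'-\mu)(B_2)=\int_{B_2}\Hv\cdot x\,d\mu-\int_{B_2}\Hv'\cdot x\,d\mu'$, and $|\Hv\cdot x|\le C|\B|\sqrt e$. The second bound is the Poincar\'e inequality for $\chi_E-\chi_{E'}$.
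\end{proof}

\begin{lemma}\label{lem:open}
Let $d\ge3$, $0<\tau<1/20$, and let $\CC$ be a configuration in $A:=B_2\setminus\overline B_1$. There are $\rho\in(5/4,7/4)$ and a configuration $\CC'$ in $A$ such that
\begin{itemize}
\item[(a)] $\CC'=\CC$ outside $B_{\rho+\tau}$, and in $B_\rho\cap A$ it is the cone over a configuration on $S^n$, called its link;
\item[(b)] each singular point of $\CC'$ outside $B_\rho$ is within $\tau$ of a singular point of $\CC$;
\item[(c)] $\X(V';A)\le C(d,\tau)\,\X(V;A)$.
\end{itemize}
If $d\ge4$, the cone extends to a configuration in $B_2$ with the same bound. The lemma also holds with $\F$ in place of $\X$.
\end{lemma}

\begin{proof}
For $a\in B_{\tau/4}$ we use the coordinates $\omega=x/|x|$, $s=|x|+a\cdot\omega$, and we slice by the level sets of $s$. We compute in finitely many charts of $S^n$ that send the equator to $\{z=0\}$. Let $(\nu_\omega,\nu_r)$ be the normal in polar coordinates. Then $\sigma$ is comparable to $|\nu_\omega-\nu_ra^T|$, where $a^T$ is the projection of $a$ on $T_\omega S^n$. Since $n\ge2$, the average of $1/\sigma$ over $a$ is bounded. We can therefore fix $a$ so that Lemma \ref{lem:slice} applies and
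\begin{equation}\label{eq:shear}
\int\sigma^{-1}(|\B|^2+e)\,d\mu\le C\X(V;A).
\end{equation}

Fix a smooth function $\zeta$ with $\zeta(r)=0$ for $r\le0$, $\zeta'(r)>0$ for $r>0$, and $\zeta(r)=r$ for $r\ge\tau/4$. For $t\in(7/5,8/5)$ let $\CC'$ be the pull-back of $\CC$ under $(\omega,t+r)\mapsto(\omega,t+\zeta(r))$. This means the diffeomorphic image of $\CC$ for $r>0$, and the product of the slice $\CC_t$ with an interval for $r\le0$. The new normal is parallel to $\mathbf n:=(\nu^\parallel,\zeta'(r)\nu_s)$, where $\sigma\le|\mathbf n|\le C$, and
\begin{equation}\label{eq:pull}
d\mu'=\frac{|\mathbf n|}\sigma\,d\mu_{t+\zeta(r)}\,dr,\qquad|\B'|\le C\frac{|\B|+|\nu_s|}{|\mathbf n|},\qquad e'\le\frac{Ce}{|\mathbf n|^2}.
\end{equation}
Since $\nu_s^2\le e$, \eqref{eq:shear} and Fubini's theorem give $\int\X(V';A)\,dt\le C\X(V;A)$. The same computation, with $1$ in place of $e$, applies to $\F$.

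We check that $\CC'$ is a configuration for a.e.\ $t$. Only the hypersurface $\{r=0\}$ needs attention.

For (i), replace $\zeta$ by $(1-\kappa)\zeta+\kappa r$ with $\kappa>0$ small. The map is then a diffeomorphism, so \eqref{eq:H} holds. Fix a test field in the variables $(\omega,r,P)$ and write \eqref{eq:H} by means of \eqref{eq:pull}. The integrand is continuous in $(\zeta',\zeta'')$ and is bounded by $C(1+|\B|)/\sigma$. By dominated convergence and the continuity of translations, the integral converges in $L^1(dt)$ as $\kappa\to0$. A countable dense set of test fields gives (i).

For (ii), the trace of $\chi_E$ on $\{s=t\}$ is $\chi_{E_t}$ for a.e.\ $t$. So $E'$ has no perimeter on $\{r=0\}$.

For (iii), $\zeta$ vanishes to infinite order at $0$, so for a.e.\ $t$
\[
\int_{\{|r|<\delta\}}|\nu_s'|\,d\mu'\le\mu(\{t<s<t+\zeta(\delta)\})=O(\zeta(\delta))=o(\delta^n).
\]
Thus, if a blow-up at a point of $\{r=0\}$ is a sum of hyperplanes, all of them contain the $s$-direction. Such a blow-up is determined by its half in $\{r<0\}$. A crossing point of $V'$ on $\{r=0\}$ is therefore a crossing point of $V_t$, and (iii) follows.

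By Sard's theorem, for a.e.\ $t$ the preimages of regular points are regular. A suitable $t$ and $\rho:=t-\tau/4$ give (a)--(c). Finally, let $n\ge3$. The energies of the cone in dyadic annuli then form a geometric series. The vertex is removable in \eqref{eq:H}, because $\mu'(B_r)=O(r^n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:cpt}}\label{sec:cpt}

Functions of finite energy lie in $W^{2,2}\cap L^6$, and $\Ee$ is continuous on this space. Indeed $\nu_u$ enters only through $W'(u)\nabla^2u(\nu_u,\nu_u)$, and $\nabla^2u=0$ a.e.\ on $\{\nabla u=0\}$. So we may assume that $u=u_\eps$ is smooth. Passing to a subsequence, the energies converge to their lower limit and $u_\eps\to\ind_E$ in $L^1(\Omega)$ \cite{Mo}.

\emph{Step 1: choice of a level set.} Fix $0<\delta<1/2$. Put $A_\eps:=\{|u|\le1-\delta\}$ and $c_\delta:=\int_{-1+\delta}^{1-\delta}\sqrt{2W}$. The discrepancy $\xi:=\frac\eps2|\nabla u|^2-\frac1\eps W(u)$ satisfies $\nabla\xi=Q_\eps\nabla u$. It is therefore bounded in $W^{1,1}(\Omega)$, and hence in $L^{d/(d-1)}(\Omega)$. Since $|A_\eps|=O(\eps)$,
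\[
\eta_\eps:=\eps+\int_{A_\eps}|\xi|\,dx\to0 .
\]
Let $g:=\eps|\nabla u|/\sqrt{2W(u)}$. The level sets of $u$ satisfy $\eps|\nabla u||\B|\le|Q_\eps|$. By the coarea formula,
\[
\int_{-1+\delta}^{1-\delta}\sqrt{2W(t)}\int_{\{u=t\}}\Big(1+g|\B|^2+\frac{|g-g^{-1}|}{2\sqrt{\eta_\eps}}\Big)d\Ha^n\,dt\le\Ee(u)+\sqrt{\eta_\eps}.
\]
So there is a regular value $t_\eps$ such that $\Sigma_\eps:=\{u=t_\eps\}$ satisfies
\[
c_\delta\int_{\Sigma_\eps}(1+g|\B|^2)\le\Ee(u)+o(1),\qquad\int_{\Sigma_\eps}|g-g^{-1}|\to0 .
\]
Since $(g^{-1/2}-1)^2\le|g-g^{-1}|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L1}
\int_{\Sigma_\eps}|\B-\sqrt g\,\B|\to0 .
\end{equation}
We apply (K1) to $\var(\Sigma_\eps,1)$ and $\sqrt g\,\B$. By \eqref{eq:L1}, the identity \eqref{eq:H} passes to the limit. We obtain a curvature varifold $V$ with $c_\delta\F(V)\le\lim\Ee(u_\eps)$. Since $\{u>t_\eps\}\to E$, (K2) gives (ii).

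\emph{Step 2: crossings.} We may assume that the measures $g|\B|^2\Ha^n$ on $\Sigma_\eps$ converge to a measure $\beta$. Then $\Ha^{n-1}$-a.e.\ point $x$ is tame and satisfies $\beta(B_r(x))=O(r^{n-1})$. By \eqref{eq:L1},
\[
\limsup_{\eps\to0}\int_{\Sigma_\eps\cap B_r(x)}|\B|=O(r^{n-1/2}).
\]
By a diagonal argument, the blow-up $\sum\var(P_i,\theta_i)$ at $x$ is a limit of smooth embedded hypersurfaces $\Sigma'_j$ with $\int_{\Sigma_j'\cap B_R}|\B|\to0$ for every $R$.

Suppose there are two distinct $P_i$. Choose coordinates so that $\R^2\times\{0\}$ meets the $P_i$ in distinct lines, and slice with $k=2$. By \eqref{eq:der}, the functions $t\mapsto\int\psi\,d\mu_{j,t}$ are bounded in $W^{1,1}$. So they converge in $L^1$ to the corresponding function for the blow-up. The total curvature of the slices in $B_R$ tends to $0$ in $L^1(dt)$. For a suitable $t$ and a subsequence, the slices are thus embedded curves with vanishing total curvature, which contain arcs converging in $C^1$ to two crossing segments. This is impossible. Hence $(E,V)$ is a configuration.

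\emph{Step 3: the energy measures.} Let $\psi\in C^1_c(\Omega)$. Then
\[
\dv\frac{\psi\,\eps\nabla u}{\sqrt{2W(u)}}=\frac{\eps\nabla\psi\cdot\nabla u+\psi\tr Q_\eps}{\sqrt{2W(u)}}-\frac{2\psi\,\xi\,W'(u)}{(2W(u))^{3/2}},
\]
where $\dv$ is the Euclidean divergence. The right-hand side tends to $0$ in $L^1(A_\eps)$. By the divergence theorem, $\int_{\{u=t\}}\psi g\to\int\psi\,d\mu_V$, uniformly for regular values $|t|\le1-\delta$. It follows that, along a diagonal subsequence for $\delta\to0$, the varifold $V$ does not depend on $\delta$. It also follows that the energy measures restricted to $A_\eps$ converge to $c_\delta\mu_V$.

For the remaining part, let $\zeta(u):=u\mp1$ for $\pm u\ge1-\delta$, with $\zeta$ linear in between. Since $\tr Q_\eps$ and $\eps\nabla u$ tend to $0$ in $L^2$, integrating $\psi^2\zeta(u)\tr Q_\eps$ by parts gives
\[
\int_\Omega\psi^2\big(\eps\zeta'(u)|\nabla u|^2+\eps^{-1}\zeta(u)W'(u)\big)dx\to0 .
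\]
Outside $A_\eps$ we have $\zeta'=1$ and $\zeta W'\ge W$. In $A_\eps$ we have $|\zeta'|\le2\delta$ and $\zeta W'\ge0$. So the limit of the energy measures outside $A_\eps$ has mass $O(\delta)$. Letting $\delta\to0$ proves the convergence to $c_0\mu_V$ and the lower bound.

\emph{Step 4: tangent planes.} At a tame point, \eqref{eq:small} and Lemma \ref{lem:poin} give $T(x,r)=o(r^{n-2})$. The blow-up of Lemma \ref{lem:tame} therefore involves at most one hyperplane. \qed

\section{Proof of Theorem \ref{thm:app}}\label{sec:app}

The induction on the dimension concerns the following local smoothing property.

\medskip
\noindent(S$_d$) \emph{For each $\tau>0$ there is $C=C(d,\tau)$ such that every configuration in $B_2\subset\R^d$ with $\X(V;B_2)<\Lambda$ has a $\tau$-modification in $B_2$ which is regular on $\overline B_1$ and satisfies $\X(V';B_2)\le C\Lambda$.}
\medskip

To prove it, we may take $\tau$ small and construct a $C(d)\tau$-modification.

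\begin{proposition}\label{prop:base}
For $d=2,3$, {\rm(S$_d$)} holds under the restriction $\Lambda\le\Lambda_*$, for some $\Lambda_*=\Lambda_*(\tau)>0$.
\end{proposition}

\begin{proof}
Let $d=2$. Along a sheet, $|\nabla\sqrt e|\le C(|\B|+\sqrt e)$. A closed sheet cannot be short, because its total curvature is at least $2\pi$. The one-dimensional Sobolev inequality gives $e\le C\Lambda$ on $\spt\mu\cap B_{7/4}$. We put $\rho:=3/2$. If $d=3$, we first apply Lemma \ref{lem:open}, and use the same argument on the sheets of the link.

In both cases, by Lemma \ref{lem:curves}, the varifold in $B_\rho\cap\{\rho-4\tau<|y|<\rho-\tau\}$ is now a sum of graphs $f_1\le\dots\le f_N$ with
\[
\|f_i\|_{C^1}^2\le C\Lambda,\qquad\sum_i\|f_i\|^2_{W^{2,2}}\le C\Lambda .
\]
Let $\chi(y)\in[0,1]$ be smooth, with $\chi=0$ for $|y|\le\rho-3\tau$ and $\chi=1$ for $|y|\ge\rho-2\tau$. In $B_\rho\cap\{|y|<\rho-\tau\}$ we take the graphs of $\chi f_i+(1-\chi)i\eta$, with alternating phases between them. For small $\eta>0$ the energy bound holds. The new graphs are ordered. They are smooth and strictly ordered where $\chi$ vanishes identically, and also near every $y$ over which the $f_i$ were smooth and strictly ordered. So we have the required modification.
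\end{proof}

\begin{proposition}\label{prop:ind}
If $d\ge4$, then {\rm(S$_{d-1}$)} implies {\rm(S$_d$)}.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:open} and let $L_0$ be the link. The energy $\X$ of a link means that of its cone in $A$.

Consider spherical caps of radius at most $\tau$ which either are centred on the equator, or have closure disjoint from it. Rescaled normal coordinates identify such a cap with $B_3\subset\R^n$. For caps of the first kind they send the equator to $\{z=0\}$. On caps of the second kind, the energy $\X$ of a link is comparable to $\F$. Fix such caps $D_1,\dots,D_J$, depending only on $d$ and $\tau$, whose subsets $B_{1/4}$ cover $S^n$.

We define links $L_1,\dots,L_J$. If $L_{j-1}$ is regular in $D_j$, let $L_j:=L_{j-1}$. Otherwise (S$_{d-1}$), rescaled, gives a $\tau'$-modification $L_j$ in $B_1\subset D_j$ which is regular on $\overline B_{1/2}$. For caps of the second kind its mass is controlled by Lemma \ref{lem:mass}. Hence $\X(L_j)\le C\Lambda$ for all $j$. If $\tau'=\tau'(d,\tau)$ is small, later steps do not move singular points into the balls $B_{1/4}$ already treated. Then $L_J$ is regular everywhere, and the singular points of each $L_j$ are within $\tau$ of those of $L_0$.

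Divide $(\rho-\tau,\rho)$ into equal intervals $I_1,\dots,I_J$, numbered from the outside. Over the outer half of $I_j$ place the cone over $L_{j-1}$, and over the inner half the cone over $L_j$. If these differ, identify $D_j\times I_j$ with $B_3\times(-3,3)\subset\R^d$. The two halves match outside the closed unit ball of $\R^d$, so they define a configuration there. We fill it in by the last part of Lemma \ref{lem:open}, using $\X$ or $\F$ according to the kind of cap. This costs at most $C\Lambda$. All resulting singular points are within $C(d)\tau$ of the original singular set.

In $B_{\rho-\tau}$ take the cone over $L_J$, which is smooth away from the origin. By Sard's theorem some smooth set agrees with this cone outside $B_1$. Shrunk by a factor $\eta$, it has energy $O(\eta^{n-2})$ in $B_\eta$. As $n\ge3$, it removes the vertex at an arbitrarily small cost.
\end{proof}

We now pass from local to global smoothing, at first with a constant that is not sharp.

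\begin{proposition}\label{prop:glob}
Assume that $d\le3$ or that {\rm(S$_d$)} holds. There are $C,\Lambda^*>0$, depending only on $d$, with the following property. Let $U$ be bounded and open, $K\subset U$ compact, and $\eta>0$. Let $\CC$ be a configuration in $U$ with $\int|\B|^2d\mu<\Lambda\le\Lambda^*$. Then $\CC$ has an $\eta$-modification $\CC'$ which is regular on $K$ and satisfies
\[
\dd(\CC,\CC')\le\eta,\qquad\int|\B'|^2d\mu'\le C\Lambda .
\]
\end{proposition}

\begin{proof}
Choose $\lambda$ as in Lemma \ref{lem:scale} with $\lambda(U)<\Lambda$, and a compact neighbourhood $K'\subset U$ of $K$. The constants $N,L,L'$ below depend only on $d$. The large integer $m=m(d)$ is fixed in Step 4. Until then $C$ is independent of $m$, and $C_m$ may depend on it.

\emph{Step 1: a covering with light shells.} Let $x\in K'$. Apply Lemma \ref{lem:scale} with $t=3m$, and round the radius up to a power of $1/m$. We obtain arbitrarily small $r\in\{m^{-\ell}:\ell\in\mathbb N\}$ with
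\begin{equation}\label{eq:good}
T(x,3r)+\lambda(B_{3r}(x))\le Cm^{n+6}\lambda(B_r(x)).
\end{equation}
We require $r\le\bar r$, where $\bar r$ is small, and put $s:=r/m$. There are $\lfloor m/L'\rfloor$ consecutive annuli of width $L's$ in $B_{2r}(x)\setminus B_r(x)$. By \eqref{eq:good}, one of them, with inner radius $\rho\in[r,2r]$, satisfies
\begin{equation}\label{eq:shell}
\lambda(B_{\rho+L's}(x)\setminus B_\rho(x))\le\delta_m\lambda(B_\rho(x)),\qquad\delta_m:=(Cm^{n+6})^{1/\lfloor m/L'\rfloor}-1 .
\end{equation}
Note that $\delta_m\to0$ as $m\to\infty$.

Finitely many balls $B_{r/2}(x)$ cover $K'$. Go through them by nonincreasing $r$. Discard $x$ if a point $x_i$ already kept has either $r_i=r$ and $|x-x_i|<r/2$, or $r_i>r$ and $|x-x_i|<\rho_i+2s_i$. For the points kept, put $B^i:=B_{\rho_i}(x_i)$ and $\lambda_i:=\lambda(B^i)$. Since $r_j<r_i$ implies $r_j\le s_i$, we have:
\begin{itemize}
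\item the balls $B_{\rho_i+5s_i/2}(x_i)$ cover $K'$;
\item the balls $B_{6r_i}(x_i)$ with a given value of $r_i$ have bounded overlap;
\item $B^i\cap B^j=\emptyset$ if $r_i\ne r_j$.
\end{itemize}
In particular $\sum\lambda_i\le C\Lambda$. Let $\Pi_i$ be a hyperplane realizing $T(x_i,3r_i)$.

\emph{Step 2: the operations.} An \emph{operation} is a pair $\alpha=(i,a)$ with $a\in(s_i/d)\mathbb Z^d\cap B_{\rho_i+3s_i}(x_i)$. Its \emph{scale} is $s=s_i$. The balls $B_{s/2}(a)$ cover $K'$. The operations of a given scale split into $N$ \emph{rounds}, in each of which the balls $B_{11s}(a)$ are disjoint. We perform the rounds one after another, \emph{starting from the smallest scale}.

Let $\widetilde V$ be the varifold just before the round of $\alpha$, and put
\[
\Lambda_\alpha:=\X_{\Pi_i,s}(\widetilde V;B_{11s}(a))+\lambda(B_s(a)).
\]
If $\dist(a,\Pi_i)\le3s$, let $D$ be the ball of radius $8s$ around the projection of $a$ on $\Pi_i$, and let $\Pi_D:=\Pi_i$. Otherwise let $D:=B_{2s}(a)$, and let $\Pi_D$ be any hyperplane through $a$; in this case $e_{\Pi_i,s}\ge1$ on $D$. In both cases $D\subset B_{11s}(a)$ and $\X_{\Pi_D,s}(\widetilde V;D)\le C\Lambda_\alpha$.

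The operation applies (S$_d$), rescaled, in $D$. It gives an $s/(4N)$-modification $\widetilde V'$ which is regular on $\overline B_s(a)$. With Lemma \ref{lem:mass},
\begin{equation}\label{eq:op}
\X_{\Pi_D,s}(\widetilde V';D)\le C\Lambda_\alpha,\qquad|\widetilde\mu'(D)-\widetilde\mu(D)|\le Cs^2\Lambda_\alpha .
\end{equation}
For $d\le3$ we use Proposition \ref{prop:base}, which needs $s^{2-n}\Lambda_\alpha$ to be small. This is checked in Step 4.

\emph{Step 3: the effect of earlier rounds.} Fix $\alpha=(i,a)$ of scale $s$, and let $f:=e_{\Pi_i,s}^{1/2}$. Consider an operation $\beta$ in an earlier round, of scale $s'\le s$, acting in a ball $D$ with centre $x_D$. Put $g:=e_{\Pi_D,s'}^{1/2}$ and $f_0:=f(x_D,\Pi_D)$. On $D$,
\[
|f-f_0|\le Cg+C\frac{s'}s|\Pi_D-\Pi_i|,\qquad|\Pi_D-\Pi_i|\le\min\{f_0,f+g\}.
\]
Hence $f\le(1+Cs'/s)f_0+Cg$ and $f_0\le(1+Cs'/s)f+Cg$. Since $f_0\le C$, \eqref{eq:op} for $\beta$ yields
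\[
\|f\|_{L^2(\widetilde\mu';D)}\le(1+Cs'/s)\|f\|_{L^2(\widetilde\mu;D)}+Cs'\Lambda_\beta^{1/2}.
\]
By Minkowski's inequality, the weights before and after the whole round satisfy
\[
\|f\|_{L^2(\widetilde\mu';B_R(a))}\le(1+Cs'/s)\|f\|_{L^2(\widetilde\mu;B_{R+22s'}(a))}+Cs'\Big(\sum\Lambda_\beta\Big)^{1/2}.
\]
The sum is over the operations of that round whose point lies in $B_{R+22s'}(a)$. The scales of all earlier rounds add up to at most $2Ns$. We iterate, starting from $R=11s$, and put $L:=11+44N$. The curvature term is estimated directly by \eqref{eq:op}. For large $m$ we have $B_{Ls}(a)\subset B_{3r_i}(x_i)$, and the energy $\X_{\Pi_i,s}$ of the original varifold in this ball is at most $C_m\lambda_i$, by \eqref{eq:good}. We obtain
\begin{equation}\label{eq:rec}
\Lambda_\alpha\le C_m\lambda_i+C\sum\Lambda_\beta ,
\end{equation}
where the sum is over the operations of earlier rounds whose point lies in $B_{Ls}(a)$.

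\emph{Step 4: the total cost.} Let $S_i$ be the sum of $\Lambda_\alpha$ over the operations $\alpha=(i,a)$. Let $\widehat\lambda_i$ be the sum of $\lambda_{i'}$ over the $i'$ with $r_{i'}=r_i$ and $|x_{i'}-x_i|<6r_i$. Write $j\prec i$ if $r_j<r_i$ and $|x_j-x_i|<\rho_i+(NL+6)s_i$.

Substitute \eqref{eq:rec} into itself, at most $N$ times, to remove the operations of scale $s_i$ from the right-hand side. The operations that remain have smaller scale, and their points lie within $NLs_i$ of $a$. Each of them occurs for at most $C$ lattice points $a$. Summing over $a$,
\[
S_i\le C_m\widehat\lambda_i+C\sum_{j\prec i}S_j .
\]
Put $L':=NL+14$. If $j\prec i$, every ball counted in $\widehat\lambda_j$ lies in $B_{\rho_i+L's_i}(x_i)\setminus B^i$. By bounded overlap and \eqref{eq:shell},
\[
\sum_{j\prec i}\widehat\lambda_j\le C\delta_m\lambda_i .
\]
Now fix $m$ so large that $C^2\delta_m\le1/2$. Induction from the smallest scale gives $S_i\le2C_m\widehat\lambda_i$, and so
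\begin{equation}\label{eq:total}
\sum_\alpha\Lambda_\alpha\le C\Lambda .
\end{equation}
The bound $\Lambda_\alpha\le C\Lambda$ uses only earlier rounds. It is therefore available before $\alpha$ is performed. For $d\le3$ we have $s^{2-n}\le1$, so the smallness needed in Step 2 holds if $\Lambda^*$ is small.

\emph{Step 5: conclusion.} Let $\CC'$ be the final configuration. The curvature bound follows from \eqref{eq:op} and \eqref{eq:total}.

A $1$-Lipschitz function $\psi$ satisfies $|\psi-\psi(x_D,\Pi_D)|\le Cs+e_{\Pi_D,s}/s$ on $D$. By \eqref{eq:op} and Lemma \ref{lem:mass}, one operation therefore moves the configuration by at most $Cs(\widetilde\mu(D)+\Lambda_\alpha)$ in the distance $\dd$. The total mass never exceeds $\mu(U)+C\Lambda$. Summing over the rounds gives $\dd(\CC,\CC')\le C\bar r(\mu(U)+\Lambda)$.

Finally, trace a singular point $x$ of $\CC'$ back through the rounds to a singular point $x^*$ of $\CC$. The rounds of scale at most $s$ move it by at most $s/2$ in total. In particular $|x-x^*|\le\bar r$. Suppose $x\in K$. Then $x^*\in K'$, so $x^*\in B_{s/2}(a)$ for some operation. Just after its round, the traced point lies in $B_s(a)$, where all points are regular. This is a contradiction. It remains to take $\bar r$ small.
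\end{proof}

\begin{proposition}\label{prop:sharp}
Assume that $d\le3$ or that {\rm(S$_d$)} holds. Let $\CC$ be a configuration in a bounded open set $U$, let $K\subset U$ be compact, and $\eta>0$. Then $\CC$ has an $\eta$-modification $\CC'$ which is regular on $K$ and satisfies
\[
\dd(\CC,\CC')\le\eta,\qquad\F(V')\le\F(V)+\eta .
\]
\end{proposition}

\begin{proof}
Fix a small $\gamma>0$. At $\mu$-a.e.\ point the blow-up is $\var(P(x),\theta(x))$, and $P$ and $\B$ have Lebesgue points in $L^2(\mu)$. Take such a point as the origin, with $P(0)=\{z=0\}$. Write $\B(0)=\mathbf b\,\mathbf e_z$ and put $\Psi(y,z):=(y,z-\frac12\mathbf b(y,y))$. The image of $V$ under $\Psi$ has $\int_{B_r}|\B|^2=o(r^n)$. By Lemma \ref{lem:scale} it also has $T(0,r)=o(r^n)$ along a sequence $r\to0$. The optimal hyperplanes tend to $P(0)$.

After a radial diffeomorphism, (S$_d$) and Proposition \ref{prop:base} hold for any pair of concentric balls. We modify the image in $B_{(1-\gamma/4)r}$ so that it becomes regular on $\overline B_{(1-\gamma/2)r}$, and we map back by $\Psi^{-1}$. For small $r$ this gives an $r$-modification $\CC^r$ of $\CC$ in $B_r$ which is regular on $\overline B_{(1-\gamma)r}$. By Lemma \ref{lem:mass} its mass in $B_r$ is $\mu(B_r)+o(r^n)$, and
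\[
\int_{B_r}\big(|\B^r-\B(0)|^2+e_{P(0),r}\big)\,d\mu^r=o(r^n).
\]
Any limit of the varifolds $V^r$, rescaled by $1/r$, is stationary and supported in $P(0)$. It equals $\var(P(0),\theta(0))$ outside $\overline B_1$, and hence everywhere by the constancy theorem. So the rescaled energy measures of $V^r$ and of $V$ have the same limit, a multiple of $\Ha^n$ on $P(0)$. For small $r$ in our sequence,
\begin{gather*}
\F(V^r;\overline B_r)\le(1+\gamma)\F(V;\overline B_r),\qquad\dd(\CC,\CC^r)\le\gamma\mu(B_r),\\
\F(V^r;\overline B_r\setminus B_{(1-3\gamma)r})\le C\gamma\F(V;\overline B_r).
\end{gather*}

By the Vitali--Besicovitch theorem, finitely many disjoint closed balls $\overline B_{r_j}(x_j)\subset U$ of this type, with $r_j\le\gamma$, carry all but $\gamma$ of $\F(V)$. Modify $\CC$ in each of them. The result has energy at most $C\gamma(1+\F(V))$ in
\[
U':=U\setminus\textstyle\bigcup_j\overline B_{(1-3\gamma)r_j}(x_j).
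\]
Apply Proposition \ref{prop:glob} in $U'$ to the compact set $K\setminus\bigcup_jB_{(1-2\gamma)r_j}(x_j)$, with parameter $\gamma\min_jr_j$ in place of $\eta$. No singular point can enter the balls $B_{(1-2\gamma)r_j}(x_j)$, so the final configuration is regular on $K$. Both the increase of $\F$ and the distance from $\CC$ are at most $C\gamma(1+\F(V))$.
\end{proof}

We can now close the induction. Proposition \ref{prop:sharp} holds for $d=2,3$. For $d=3$ it implies (S$_3$) with no restriction on $\Lambda$, because $e$ is bounded and Lipschitz. By Proposition \ref{prop:ind}, (S$_d$) holds for all $d\ge4$. Hence Proposition \ref{prop:sharp} holds in every dimension.

Since $\partial\Omega$ is Lipschitz, there is a smooth compactly supported vector field transversal to it and pointing inward. Its flow satisfies $\Psi_t(\overline\Omega)\subset\Omega$ for $t>0$, and $\Psi_t\to\mathrm{id}$ in $C^2$ as $t\to0$.

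For the first part of Theorem \ref{thm:app}, apply Proposition \ref{prop:sharp} with $U=\Omega$, $K=\Psi_t(\overline\Omega)$ and $\eta=t$, and pull back by $\Psi_t$. For the second part, push the configuration forward by $\Psi_t$. Then apply Proposition \ref{prop:sharp} in $\Omega$, with $K$ a compact neighbourhood of $\Psi_t(\overline\Omega)$ and with $\eta$ so small that no singular point leaves $K$. In both cases, letting $t\to0$ gives the convergence of the sets and of the varifolds, and the upper bound for the energies. The lower bound follows from (K1). \qed

\section{Proof of Corollary \ref{cor:gamma}}\label{sec:cor}

Let $\mathcal G(\ind_E)$ be the infimum of $\F(V)$ over the configurations $(E,V)$ in $\Omega$, and let $\mathcal G:=+\infty$ elsewhere. Theorem \ref{thm:cpt} gives $\Gamma\text{-}\liminf\Ee\ge c_0\mathcal G$.

For the upper bound we recall the usual construction. Let $E$ be smooth near $\overline\Omega$, with signed distance $\varrho$, positive in $E$. Let $q(t):=\tanh(t/\sqrt2)$. Choose smooth functions $q_\eps$, exponentially close to $q$ in $C^2$, with $q_\eps=q$ for $|t|\le\eps^{-1/2}$ and $q_\eps=\pm1$ for $\pm t\ge2\eps^{-1/2}$. Put $u_\eps:=q_\eps(\varrho/\eps)$. Since $q''=W'(q)$, we have $Q_\eps(u_\eps)=q'(\varrho/\eps)\nabla^2\varrho$ where $|\varrho|\le\sqrt\eps$. The energy elsewhere is exponentially small. The coarea formula gives
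\[
\limsup_{\eps\to0}\Ee(u_\eps)\le c_0\int_{\overline\Omega\cap\partial E}(1+|\B|^2)\,d\Ha^n ,
\]
and the energy measures converge in $\Omega$ to $c_0\Ha^n$ on $\partial E$. By Theorem \ref{thm:app} and a diagonal argument, every configuration $(E,V)$ is then a limit of phase fields with $\limsup\Ee(u_\eps)\le c_0\F(V)$. So $\Ee$ $\Gamma$-converges to $c_0\mathcal G$.

Theorem \ref{thm:cpt}, applied to a recovery sequence, shows that the infimum is attained whenever it is finite. Being a multiple of a $\Gamma$-limit, $\mathcal G$ is lower semicontinuous. Since $\mathcal G\le\F_o$, we get $\mathcal G\le\overline\F_o$. Theorem \ref{thm:app} gives the opposite inequality.

In the clamped case, extend $u_\eps$ by $-1$ to a ball containing $\overline\Omega$, and apply Theorem \ref{thm:cpt} there. The convergence of the energy measures shows that $\spt\mu_V\subset\overline\Omega$. For the upper bound use the second part of Theorem \ref{thm:app}; the functions $u_\eps$ constructed above then equal $-1$ near $\partial\Omega$. The rest of the argument is unchanged. \qed

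\end{document}
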